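\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ep}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{All local symmetries and conservation laws of discrete exponential type systems on a quad graph, corresponding to Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the local conservation laws and higher symmetries of the discrete exponential systems associated with generalized Cartan matrices of infinite type. The local functions are arbitrary analytic functions of any order, and they may depend explicitly on the lattice site. For an affine matrix the conservation laws form two infinite series, each with at most one member per multiple of the null root, and a finite family indexed by periodic roots of a Coxeter element. Every symmetry comes from one of these laws, except in type $A^{(1)}_1$, where at most two more are possible. In particular, we find the full symmetry algebra of the system $A^{(1)}_{N-1}$ of Habibullin and Khakimova for all $N\geq3$. For an indefinite matrix there are no nontrivial conservation laws and, if the matrix is symmetrizable, no higher symmetries.
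\end{abstract}

\section{Introduction}

The behaviour of the hyperbolic system
\begin{equation}\label{pde}
v^i_{x,y}=\exp(a_{i1}v^1+\dots+a_{iN}v^N),\qquad 1\leq i\leq N,
\end{equation}
follows the classification of generalized Cartan matrices $A=(a_{ij})$. In finite type the system can be solved explicitly \cite{LS}. In affine type it belongs to a Drinfeld--Sokolov hierarchy \cite{DS}, and all its local integrals of motion were determined by Feigin and Frenkel \cite{FF}. For hyperbolic matrices it fails the Painlev\'e test \cite{GIM}.

Garifullin, Habibullin and Yangubaeva \cite{GHY} proposed a discretization of (\ref{pde}) whose bilinear form is
\begin{equation}\label{sys}
t^i_{0,0}t^i_{1,1}-t^i_{1,0}t^i_{0,1}=\prod_{j<i}(t^j_{1,0})^{-a_{ij}}\prod_{j>i}(t^j_{0,1})^{-a_{ij}}.
\end{equation}
Inside such formulas $t^i_{k,l}$ stands for $t^i_{n+k,m+l}$. They conjectured that (\ref{sys}) is integrable for finite and affine $A$. Darboux integrability was proved for two classical series in \cite{Smirnov}, and the series $D^{(2)}_N$ was studied in \cite{GHY,HK2}. For $A^{(1)}_{N-1}$, Habibullin and Khakimova \cite{HK} found a Lax pair and a higher symmetry in each direction, together with conservation laws for $N=3$ and recursion operators for $N=2,3$. These works construct particular symmetries and laws for particular algebras. They do not decide whether the lists are complete, nor what happens for indefinite matrices.

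Our goal is to find \emph{all} local conservation laws and symmetries of (\ref{sys}), for an indecomposable $A$ which is not of finite type. The answer is governed by the Coxeter element $c=s_1\cdots s_N$.
\begin{itemize}
\item For affine $A$ we give an explicit basis of the conservation laws (Theorem 1). Besides two infinite series, it contains for $N\geq3$ a finite family attached to the $c$-periodic real roots.
\item For affine $A\neq A^{(1)}_1$ every symmetry is the characteristic of a conservation law (Theorem 2). In the variables used in \cite{HK}, the symmetry algebra consists of $N$ point symmetries and two commuting hierarchies (Theorem 3).
\item For indefinite $A$ all conservation laws are trivial. If $A$ is also symmetrizable, there are no higher symmetries.
\end{itemize}
So among matrices of infinite type the conjecture of \cite{GHY} holds, in the sense of infinitely many conservation laws and commuting symmetries, and it cannot be extended beyond affine type.

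In \cite{HK} the first term and the right-hand side of (\ref{sys}) carry constant factors $a$ and $b$. Suppose that $a=1$, or that the rows of $A$ sum to zero, as they do for $A^{(1)}_{N-1}$. Then both factors are removed by multiplying $t^i$ by $a^{-nm}\phi^i(n)\psi^i(m)$, where $\phi$ and $\psi$ solve triangular recursions. Since we allow explicit dependence on $n$ and $m$, the classification covers these cases too.

The idea of computing integrals of motion as characters of a stabilizer in a Kac--Moody algebra is due to Feigin and Frenkel \cite{FF}. Enriquez and Feigin \cite{EF} applied it to polynomial integrals of the lattice sine-Gordon model, and theirs is the earlier work closest to our method. The parametrization of solutions that we use follows directly from an identity of Fomin and Zelevinsky \cite{FZ}, extended to Kac--Moody groups by Williams \cite{W}. Minors along Coxeter orbits also appear in \cite{YZ}. The new step is to use the left and right actions together. This lets us handle arbitrary analytic functions of the variables of both directions, and symmetries as well as conservation laws.

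The article is arranged as follows. In \S2 we parametrize the solutions by a Kac--Moody group and describe local functions as invariants of certain subalgebras. Conservation laws are classified in \S3 and symmetries in \S4, which ends with examples.

\section{Solutions in terms of the Kac--Moody group}

\subsection{Local functions}

Let $D_n,D_m$ be the shift operators, let $\Box=(D_n-1)(D_m-1)$, and put
\[
(\cA u)^i=u^i_{1,0}+u^i_{0,1}+\sum_{j<i}a_{ij}u^j_{1,0}+\sum_{j>i}a_{ij}u^j_{0,1}.
\]
Define $y^i$ by $\log y=-\cA\log t$. Then (\ref{sys}) reads $\Box\log t=\log(1+y)$. With $p^i=y^i/(1+y^i)$, its linearization in the variable $\log t$ is
\begin{equation}\label{lin}
\Lambda(u):=\Box u+p\,\cA u=0.
\end{equation}
The variables $y$ satisfy the closed system $\Box\log y+\cA\log(1+y)=0$, whose linearization in the variable $\log y$ is
\begin{equation}\label{sym}
\Box Q+\cA(pQ)=0.
\end{equation}
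The ratios $r^i=t^i_{1,0}/t^i_{0,0}$ satisfy $1+y^i=r^i_{0,1}/r^i_{0,0}$ and $(D_n-1)\log y=-\cA\log r$, that is,
\begin{equation}\label{rsys}
r^i_{1,1}=r^i_{1,0}+\prod_{j<i}(r^j_{1,0})^{-a_{ij}}\prod_{j>i}(r^j_{0,1})^{-a_{ij}}\left(\frac1{r^i_{0,0}}-\frac1{r^i_{0,1}}\right).
\end{equation}
This is the form in which the symmetries of \cite{HK} are local.

Fix any solution $t^\circ$ of (\ref{sys}) on $\mathbb Z^2$ with no zero values. The equations of one cell are triangular with respect to each of its corners. Hence, on the square of radius $M$ centred at $(n,m)$, the solutions near $t^\circ$ are freely parametrized by the $(4M+1)N$ \emph{cross variables} $t^i_{n+k,m}$, $t^i_{n,m+k}$, $|k|\leq M$. A \emph{local function} of range $M$ at $(n,m)$ is a germ at $t^\circ$ of a holomorphic function of these variables. A family $\rho_{n,m}$ is \emph{local} if its members are local functions at $(n,m)$ of one common range. They need not be shifts of each other.

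A \emph{conservation law} is a pair of local families with $(D_m-1)\rho=(D_n-1)\sigma$. It is \emph{trivial} if $\rho=(D_n-1)\psi$ and $\sigma=(D_m-1)\psi$ for a local family $\psi$. A \emph{symmetry} is a local family $Q$ satisfying (\ref{sym}). Every flow which is local in the variables $t$, $r$ or $y$ gives such a family, $Q=(\log y)_\tau$.

\subsection{Generalized minors}

We use standard facts from \cite{Kac,Kumar}. Let $\g=\n_-\oplus\h\oplus\n_+$ be the Lie algebra with generators $e_i,f_i,h_i$ and the Chevalley--Serre relations, where $[h_j,e_i]=a_{ij}e_i$. It is graded by the root lattice, and $\alpha_i(h_j)=a_{ij}$. For symmetrizable $A$ it is the derived Kac--Moody algebra. Let $G$ be the group generated by $\exp(se_i)$, $\exp(sf_i)$, and let $N_\pm$, $H$ be its usual subgroups.

Let $V_i$ be the irreducible module with fundamental highest weight $\omega_i$ and highest vector $v_i$. It has a symmetric form with $\langle v_i,v_i\rangle=1$ and $\langle e_ju,v\rangle=\langle u,f_jv\rangle$. An element $g$ lies in $N_-HN_+$ exactly when all the minors $\Delta_i(g)=\langle v_i,gv_i\rangle$ are nonzero. Put
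\[
\bar s_i=e^{f_i}e^{-e_i}e^{f_i},\qquad C=\bar s_1\cdots\bar s_N,\qquad \tilde C=\bar s_N\cdots\bar s_1 .
\]
Each $\bar s_i$ preserves the forms. Also $\bar s_iv_i=f_iv_i$, and $\bar s_iv_j=v_j$ for $j\neq i$.

\medskip
{\bf Proposition 1.} For every $g\in G$ the functions
\begin{equation}\label{minors}
t^i_{n,m}(g)=\langle C^nv_i,\;g\,\tilde C^mv_i\rangle
\end{equation}
satisfy (\ref{sys}).

{\bf Proof.} The identity of \cite{FZ,W} is
\[
\Delta_i(g)\Delta_i(\bar s_i^{-1}g\bar s_i)-\Delta_i(\bar s_i^{-1}g)\Delta_i(g\bar s_i)=\prod_{j\neq i}\Delta_j(g)^{-a_{ij}}.
\]
It does not need symmetrizability. Indeed, the left side is $\frac12\langle w,gw\rangle$, where $w=v_i\otimes f_iv_i-f_iv_i\otimes v_i$ is a highest vector of weight $2\omega_i-\alpha_i$. So the two sides agree on the dense set $N_-HN_+$. Now replace $g$ by $(C^n\bar s_1\cdots\bar s_{i-1})^{-1}g\,\tilde C^m\bar s_N\cdots\bar s_{i+1}$. \ep

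Although we shall not need it, (\ref{minors}) also yields a Lax pair in Chevalley generators. Write $C^{-n}g\tilde C^m\in x_{n,m}HN_+$ with $x_{n,m}\in N_-$, and put $\Psi_{n,m}=x_{n,m}^{-1}C^{-n}$. Repeating the Gauss decomposition in $SL_2$ after each reflection gives
\begin{align*}
\Psi_{1,0}&=(r^N)^{h_N}e^{e_N/r^N}\cdots(r^1)^{h_1}e^{e_1/r^1}\,\Psi,\\
\Psi_{0,1}&=e^{-q^1f_1}\cdots e^{-q^Nf_N}\,\Psi,\qquad q^i=(r^i_{0,1}-r^i)\prod_{j<i}(r^j)^{a_{ij}}.
\end{align*}

\subsection{Local functions as invariants}

Define derivations of the ring of matrix coefficients by $L_\xi\langle u,gv\rangle=\langle u,\xi gv\rangle$ and $R_\eta\langle u,gv\rangle=\langle u,g\eta v\rangle$. The two families commute, $[L_\xi,L_\eta]=-L_{[\xi,\eta]}$, and $[R_\xi,R_\eta]=R_{[\xi,\eta]}$. They also act on formal functions (Taylor series) at any point of $G$. The formal functions form an algebra isomorphic to $U(\g)^*$.

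For $k=Nn+i$, $1\leq i\leq N$, put $\beta_k=c^ns_1\cdots s_{i-1}\alpha_i$. Speyer \cite{Speyer} proved that in an infinite irreducible Coxeter group all the words $(s_1\cdots s_N)^n$ are reduced. It follows that the roots $\pm\beta_k$ are pairwise distinct, that $\beta_k>0$ exactly for $k\geq1$, and that every other root keeps its sign along its $c$-orbit. For an interval $I=[n_1,n_2]$ put
\[
\fa_I=\bigcap_{n\in I}\Ad(C^n)\n_-,\qquad \fb_I=\bigcap_{m\in I}\Ad(\tilde C^m)\n_+ .
\]
The roots of $\fa_I$ are $-\beta_k$ for $k>Nn_2$, $\beta_k$ for $k\leq Nn_1$, and the negative roots which are not of the form $\pm\beta_k$. The function $t^i_{n,m}$ is killed by $L(\fa_I)$ if $n\in I$, and by $R(\fb_J)$ if $m\in J$. Transposition exchanges left and right and replaces $c$ by $c^{-1}$, so we give the proofs on the left only.

When a range $M$ is fixed, we write $\fa_n=\fa_{[n-M,n+M]}$ and $\fb_m=\fb_{[m-M,m+M]}$. The root vectors of $\pm\beta_1,\dots,\pm\beta_N$ generate $\g$. Therefore \emph{finitely many of the $\fa_n$ generate $\g$}, and the same holds for the $\fb_m$.

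\medskip
{\bf Proposition 2.}
\begin{itemize}
\item[(a)] There are points $g_K=x_Khx'_K\in N_-HN_+$ such that $t(g_K)=t^\circ$ for $|n|,|m|\leq K$. Moreover, $x_{K+1}x_K^{-1}$ and $(x'_K)^{-1}x'_{K+1}$ are products of exponentials of real root vectors in $\fa_{[-K,K]}$ and $\fb_{[-K,K]}$ respectively.
\item[(b)] Suppose that $t(g)$ has no zeros on the square of radius $M$ centred at $(n,m)$. Then a formal function at $g$ is killed by $L(\fa_n)$ and $R(\fb_m)$ if and only if it is a power series in the cross variables.
\item[(c)] A polynomial in matrix coefficients which is killed by $L(\fa_n)$ and $R(\fb_m)$ is a Laurent polynomial in the cross variables.
\end{itemize}

{\bf Proof.} (a) Write $\tau_k=t^i_{n+1,0}$ for $k=Nn+i$. Let $E_k$ be a root vector for the negative one of the roots $\pm\beta_k$. Left multiplication by $\exp(sE_k)$ fixes all $t^i_{0,m}$. By the $SL_2$ relations, it acts on the $\tau_j$ as follows.
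\begin{itemize}
\item For $k\geq1$ it fixes $\tau_j$, $j<k$, and adds a nonzero multiple of $s\tau_{k-N}$ to $\tau_k$.
\item For $k\leq0$ it fixes $\tau_j$, $j>k-N$, and adds a nonzero multiple of $s\tau_k$ to $\tau_{k-N}$.
\end{itemize}
Choose $h$ to match the values at the origin. Then adjust the variables of the row $m=0$ one at a time, moving outwards, and do the same on the right for the column $n=0$. This proves (a). The parameters of $x_K,h,x'_K$ come out as Laurent polynomials in the prescribed values.

(b) Replacing $g$ by $C^{-n}g\tilde C^m$, we may assume that $n=m=0$. Then $g=xhx'\in N_-HN_+$. The subalgebras $\Ad(x^{-1})\fa_0\subset\n_-$ and $\Ad(hx')\fb_0\subset\n_+$ have codimension $2NM$ in $\n_-$ and $\n_+$. By the Poincar\'e--Birkhoff--Witt theorem, the invariants form a ring of power series in $(4M+1)N$ variables. The cross variables are invariant, and by the triangularity above their differentials are independent. So they generate this ring.

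(c) Again let $n=m=0$. On the family of points $x_Mhx'_M$ from (a), the function equals a Laurent polynomial in the cross variables. By (b) the two have the same Taylor series at these points. Hence they coincide. \ep

We identify the formal neighbourhood of $g_K$ with that of the unit by $g\mapsto x_K\,g\,hx'_K$. By (a), the Taylor series of $t^i_{n,m}$ and the transported subalgebras $\Ad(x_K^{-1})\fa_I$, $\Ad(hx'_K)\fb_J$ do not depend on $K$ once $K$ is large. Nor does the correspondence between their characters and those of $\fa_I,\fb_J$, since inner automorphisms fix characters. (A \emph{character} is a linear form vanishing on commutators.)

Thus all local functions lie in a single algebra $U(\g)^*$. We keep the symbols $\fa_I,\fb_J$ for the transported subalgebras. Any computation involving finitely many sites can be done at a point $g_K$.

\section{Local conservation laws}

\subsection{Periodic roots}

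Call a root \emph{periodic} if its $c$-orbit is finite. The roots $\pm\beta_k$ are not periodic, so the orbit of a periodic root has constant sign. The sum of this orbit is a nonzero $c$-fixed vector of the same sign. A $c$-fixed vector vanishes on all $h_i$. By \cite[Theorem 4.3]{Kac}, such a vector exists only for affine $A$. Thus \emph{in indefinite type there are no periodic roots}.

Let $A$ be affine, with null root $\delta$ and invariant form $(\,,)$. Let $\nu\in\{1,2,3\}$ be the twisting order of $\g$. Denote by $\fr_\pm$ the sum of the root spaces of the positive, respectively negative, periodic roots, and put
\[
\fe_\pm=\{e\in\fr_\pm:\ (e,[\fr_\mp,\fr_\mp])=0\}.
\]
For $k\neq0$ let $\fz_k$ consist of the elements of $\g_{k\delta}$ which commute with all periodic real root vectors. In indefinite type we put $\fe_\pm=0$ and $\fz_k=0$. The root-theoretic part of the next statement is known \cite{DR,RS}.

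\medskip
{\bf Proposition 3.} Let $A$ be affine. The non-periodic roots are exactly the $\pm\beta_k$. The periodic real roots form a union of $s\geq0$ irreducible affine systems, of total rank $N-2$ modulo $\delta$. If $\Xi$ is the set of their $N-2+s$ positive simple roots, then
\begin{equation}\label{eplus}
\fe_\pm=\bigoplus_{\gamma\in\Xi}\g_{\pm\gamma}\ \oplus\ \bigoplus_{k\geq1}\fz_{\pm k}.
\end{equation}
Here $\dim\fz_k\leq1$, with equality whenever $\nu$ divides $k$. The automorphisms $\Ad C$ and $\Ad\tilde C$ fix $\fz_k$ pointwise.

{\bf Proof.} Some power of $c$ is trivial modulo $\delta$, say $c^l\gamma=\gamma+\partial(\gamma)\delta$. The linear form $\partial$ is $c$-invariant, vanishes on $\delta$, and is nonzero because $c$ has infinite order. The periodic roots are those with $\partial(\gamma)=0$. The other roots change sign along their orbits, so they are the $\pm\beta_k$.

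The kernel of $c-1$ is $\mathbb R\delta$, so modulo $\delta$ the fixed space of $c$ is at most a line. The form $\partial$ shows that it is a line. The fixed space of an element of a finite reflection group is an intersection of mirrors, which gives the rank $N-2$.

Realize $\g$ modulo its centre as the loop algebra of a simple algebra $\mathring\g$, twisted by a diagram automorphism $\mu$ of order $\nu$ \cite[Chapters 7, 8]{Kac}. Then $\partial$ is evaluation at a $\mu$-fixed Cartan element $z$. By the previous paragraph, $z$ is conjugate under the finite Weyl group to a multiple of the sum of the fundamental coweights over one $\mu$-orbit of nodes.

Let $\mathfrak l$ be the centralizer of $z$ in $\mathring\g$. The periodic roots are the roots of the twisted loop algebra of $\mathfrak l$. The centre of $\mathfrak l$ is the permutation module of that $\mu$-orbit, which has $1$ or $\nu$ elements. Its loops give the spaces $\fz_k$, with the stated dimensions. The loops of $[\mathfrak l,\mathfrak l]$ give a sum of $s$ affine algebras modulo their centres. The positive and negative parts of these are generated by the simple root vectors, and (\ref{eplus}) follows.

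Finally, $\Ad C$ and $\Ad\tilde C$ act on the Cartan subalgebra of $\mathring\g$ by Weyl group elements fixing $z$. Such elements lie in the Weyl group of $\mathfrak l$, so they fix the centre of $\mathfrak l$. \ep

\subsection{Construction of the conservation laws}

For a root $\gamma$ define $\gamma^\sharp\in\h$ by $[e,\xi]=(e,\xi)\gamma^\sharp$, where $e\in\g_\gamma$ and $\xi\in\g_{-\gamma}$. It is nonzero, and it is central exactly when $\gamma$ is imaginary.

\medskip
{\bf Proposition 4.} Let $e\in\fe_+$ have degree $\gamma$. If $M$ is large, then for all $n,m$ and all $\xi\in\fa_n$,
\begin{equation}\label{key}
L_\xi L_e\log t^i_{n,m}=(e,\xi)\,(c^n\omega_i)(\gamma^\sharp).
\end{equation}

{\bf Proof.} The space $\fe_+$ is stable under $\Ad C$, and the orbit of $\gamma$ is finite. So it is enough to take $n=0$. Since $L_\xi$ kills $t^i_{0,m}$, the left side equals $L_{[e,\xi]}\log t^i_{0,m}$. It remains to show that $[e,\xi]\in\h\oplus\n_-$ for homogeneous $\xi\in\fa_0$.

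If the degree of $\xi$ is not periodic, it is a negative root whose height is large in absolute value, because $M$ is large. Then $[e,\xi]\in\n_-$. If $\xi\in\fr_-$, then $([e,\xi],\xi')=(e,[\xi,\xi'])=0$ for all $\xi'\in\fr_-$. So $[e,\xi]$ has no component in $\fr_+$. \ep

Choose constants $\theta^i_n$, periodic in $n$, with $\sum_i\theta^i_n(c^n\omega_i)(\gamma^\sharp)=1$. Define
\begin{equation}\label{law}
\Phi_{n,m}=\sum_i\theta^i_nL_e\log t^i_{n,m},\qquad
\cK_e:\quad \rho=(D_n-1)\Phi,\quad \sigma=(D_m-1)\Phi .
\end{equation}
Then
\begin{equation}\label{Phi}
L_\xi\Phi_{n,m}=(e,\xi)\quad(\xi\in\fa_n),\qquad R_\eta\Phi_{n,m}=0\quad(\eta\in\fb_m).
\end{equation}
After $M$ is increased by one, $\rho$ and $\sigma$ are killed by $L(\fa_n)$ and $R(\fb_m)$. By Proposition 2(c) they are Laurent polynomials in the cross variables, so $\cK_e$ is a conservation law.

For $e\in\fz_k$ we take $\theta$ independent of $n$, and the law is autonomous. We extend $\cK_e$ linearly to $\fe_+$. The same construction with $R_f$, $f\in\fe_-$, gives laws $\cK'_f$.

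\subsection{Completeness}

The first step does not involve the structure of $\g$.

\medskip
{\bf Proposition 5.} Let $\fL=[\fL,\fL]$ be a Lie algebra generated by each of two families of subalgebras $(\fa_n)$ and $(\fb_m)$. Let $\varphi_{n,m}\in U(\fL)^*$ be such that $L(\fa_n)$ kills $\varphi_{n,m+1}-\varphi_{n,m}$ and $R(\fb_m)$ kills $\varphi_{n+1,m}-\varphi_{n,m}$.

Then there is a 2-cocycle $B$ of $\fL$, depending linearly on $\varphi$, whose restriction to each $\fa_n$ and each $\fb_m$ is a coboundary. If $B$ itself is a coboundary, there is $F\in U(\fL)^*$, unique up to a constant, such that
\begin{equation}\label{chi}
\chi_n(\xi)=L_\xi(\varphi_{n,m}-F)\quad(\xi\in\fa_n),\qquad
\chi'_m(\eta)=R_\eta(\varphi_{n,m}-F)\quad(\eta\in\fb_m)
\end{equation}
are constants. They are characters of $\fa_n$ and $\fb_m$.

{\bf Proof.} Consider the first order operators
\[
L_\xi+L_\xi(\varphi_{n,m})\quad(\xi\in\fa_n),\qquad R_\eta+R_\eta(\varphi_{n,m})\quad(\eta\in\fb_m).
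\]
The former do not depend on $m$ and the latter do not depend on $n$. Each of the former commutes with each of the latter, since the two are conjugate to $L_\xi$ and $R_\eta$ by the same function $e^{\varphi_{n,m}}$.

Let $\fL_1$ be the Lie algebra generated by the left operators and the constants. Its elements have the form $L_\xi+\kappa$, and every $\xi\in\fL$ occurs. If $\xi=0$, then $\kappa$ is killed by all $R(\fb_m)$, hence by $R(\fL)$, and is a constant. So for each $\xi$ there is a unique $\hat L_\xi=L_\xi+\kappa(\xi)\in\fL_1$ such that $\kappa(\xi)$ vanishes at the unit. We have
\[
[\hat L_\xi,\hat L_\eta]=-\hat L_{[\xi,\eta]}+B(\xi,\eta),\qquad B(\xi,\eta)=\bigl(L_\xi\kappa(\eta)-L_\eta\kappa(\xi)\bigr)(1),
\]
and $B$ is a 2-cocycle. On $\fa_n$ the operators $\hat L_\xi$ differ by constants from the original ones, which obey the commutation relations of $L_\xi$. So $B$ is a coboundary on $\fa_n$.

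In the same way we obtain $\hat R_\eta=R_\eta+\kappa'(\eta)$ and $B'(\xi,\eta)=(R_\xi\kappa'(\eta)-R_\eta\kappa'(\xi))(1)$. The relation $[\hat L_\xi,\hat R_\eta]=0$ means that $L_\xi\kappa'(\eta)=R_\eta\kappa(\xi)$. Left and right derivatives agree at the unit, so $B'=-B$. Thus $B$ is a coboundary on $\fb_m$ as well.

If $B$ is a coboundary, we can add constants to $\kappa$ so that it becomes a 1-cocycle with values in $U(\fL)^*$. This module is coinduced, so its first cohomology vanishes and $\kappa(\xi)=L_\xi F$ for some $F$. Then $\kappa'(\eta)-R_\eta F$ is killed by all $L_\xi$, and hence is a constant. This gives (\ref{chi}).

If the derivatives of a function along a set of vectors are constants, then its derivatives along their commutators vanish. So $\chi_n$ and $\chi'_m$ are characters. For the same reason, the difference of two choices of $F$ is killed by $L([\fL,\fL])=L(\fL)$. \ep

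{\bf Proposition 6.} Let $\chi_n$ be characters of the subalgebras $\fa_n\subset\g$ such that $\chi_n=\chi_{n+1}$ on $\fa_n\cap\fa_{n+1}$. Then there is a unique $e\in\fe_+$ with $\chi_n=(e,\cdot)$ for all $n$. In indefinite type this means that all $\chi_n$ vanish.

{\bf Proof.} We first show that $\fa_0$ is finitely generated. It is obtained from the finitely generated algebra $\Ad(C^{-M})\n_-$ by removing the root spaces of $-\beta_k$, $-NM<k\leq NM$, in order. At each step the removed root is a simple root of a Weyl conjugate of $\n_-$ containing the current algebra. So what remains is an ideal of codimension one, complementary to a real root vector $E$. This ideal is generated by the elements $(\operatorname{ad}E)^j\xi$, where $\xi$ runs over the other homogeneous generators. Only finitely many of these are nonzero, because $\operatorname{ad}E$ is locally nilpotent.

Let $\Sigma$ be the finite set of degrees of the generators of $\fa_0$. Then $\chi_n$ vanishes on $\g_\gamma$ unless $c^{-n}\gamma\in\Sigma$. The set of $n$ with $\g_\gamma\subset\fa_n$ is empty, a half-line or $\mathbb Z$, and on this set the restriction of $\chi_n$ to $\g_\gamma$ is independent of $n$. If this restriction is nonzero, then $c^{-n}\gamma\in\Sigma$ for infinitely many $n$, and $\gamma$ is periodic.

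In indefinite type this finishes the proof. In affine type the $\chi_n$ reduce to a single character of $\fr_-$, supported in finitely many degrees. The invariant form identifies such characters with the elements of $\fe_+$. \ep

{\bf Theorem 1.} Let $A$ be an indecomposable generalized Cartan matrix which is not of finite type. Every conservation law of (\ref{sys}) equals
\[
\cK_e+\cK'_f+(\text{a trivial law})
\]
for a unique pair $e\in\fe_+$, $f\in\fe_-$. In particular, for indefinite $A$ every conservation law is trivial.

{\bf Proof.} We recall why every 2-cocycle of $\g$ is a coboundary. A homogeneous cocycle whose degree does not vanish on $\h$ is a coboundary by Cartan's homotopy formula. For any other degree, lift $e_i,f_i$ homogeneously to the central extension and put $h_i=[e_i,f_i]$. The relations $[h_i,h_j]=0$ follow from the other defining relations. Those have degrees which do not vanish on $\h$, so they hold in the extension, and the extension splits.

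Take a conservation law of range $M$. Define $\varphi_{n,m}$ by $\varphi_{0,0}=0$, $(D_n-1)\varphi=\rho$, $(D_m-1)\varphi=\sigma$. Proposition 5 with $\fL=\g$ gives characters $\chi_n,\chi'_m$. Since $L(\fa_n)$ kills $\rho_{n,m}$, the characters $\chi_n$ and $\chi_{n+1}$ agree on $\fa_n\cap\fa_{n+1}$, and likewise on the right. Proposition 6 now assigns to the law a pair $(e,f)\in\fe_+\oplus\fe_-$. This pair depends linearly on the law and does not change when $M$ is increased.

For a trivial law we may take $F=-\psi_{0,0}$, so its pair is zero. For $\cK_e$, work at a point $g_K$ with $K$ large. By (\ref{Phi}), the function $-\Phi_{0,0}$ has the defining property of $F$ on a large square. Finitely many $\fa_n$ generate $\g$, so this determines $F$, and the pair is $(e,0)$. Similarly, the pair of $\cK'_f$ is $(0,f)$.

It remains to prove that a law with zero pair is trivial. For such a law $\psi_{n,m}=\varphi_{n,m}-F$ is killed by $L(\fa_n)$ and $R(\fb_m)$. By Proposition 2(b) it is a formal series in the cross variables at $(n,m)$. We must check that it converges.

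The values of $t$ on the staircase $n+m\in\{0,1\}$ are also free initial data. For $K>2M$ the series $\psi_{0,0}$ and $\psi_{K,-K}$ depend on disjoint sets of these data, and their difference $\varphi_{K,-K}$ converges. Fixing the second set at $t^\circ$ shows that $\psi_{0,0}$ converges. Hence so does each $\psi_{n,m}=\varphi_{n,m}+\psi_{0,0}$. \ep

\section{Higher symmetries}

In this section $A$ is symmetrizable, so that $d_ia_{ij}=d_ja_{ji}$ with $d_i>0$. This includes all affine matrices. For $e\in\fe_+$ and $f\in\fe_-$ put
\[
Q_e=L_e\log y,\qquad Q'_f=R_f\log y .
\]
These families satisfy (\ref{sym}), because $L_e$ and $R_f$ are derivations. For $h\in\h$ the quantity $L_h\log t^i_{n,m}=(c^n\omega_i)(h)$ does not depend on $m$, so $L_hy=0$. Hence (\ref{key}) gives $L_\xi Q_e=(e,\xi)L_{\gamma^\sharp}\log y=0$ for $\xi\in\fa_n$ and large $M$. Also $R(\fb_m)$ kills $Q_e$. By Proposition 2(c), applied after clearing denominators, $Q_e$ is local. The same holds for $Q'_f$.

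\medskip
{\bf Theorem 2.} Let $A$ be indecomposable, symmetrizable and not of finite type. The map $(e,f)\mapsto Q_e+Q'_f$ from $\fe_+\oplus\fe_-$ to the space of symmetries is injective. It is bijective unless $A=A^{(1)}_1$, in which case its image has codimension at most two. In particular, for indefinite $A$ the only symmetry is $Q=0$.

\subsection{Proof of Theorem 2}

{\it Step 1: injectivity.} Give $t^i_{n,m}$ the degree $c^n\omega_i-c^{-m}\omega_i$. This is a difference of two weights of $V_i$, so it lies in the root lattice. The system is homogeneous for this grading, and $y$ has degree zero. For $e\in\g_\gamma$ and $f\in\g_{-\gamma}$, the families $Q_e,\cK_e$ have degree $-\gamma$, while $Q'_f,\cK'_f$ have degree $\gamma$. By Proposition 3, the members of a homogeneous basis of $\fe_+\oplus\fe_-$ give pairwise distinct degrees. So it suffices to show that $Q_e\neq0$ for homogeneous $e\neq0$.

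Suppose that $Q_e=0$. Then $P=L_e\log t$ satisfies $\cA P=0$, and so does $L_\xi P$ for every $\xi$. By triangularity, a solution of $\cA u=0$ which vanishes on one column $n=\mathrm{const}$ vanishes everywhere. Let $\xi$ be a root vector of $\pm\beta_k$. It lies in some $\fa_n$, so $L_\xi P$ vanishes on that column by (\ref{key}), and therefore $L_\xi P=0$. These vectors generate $\g$, so $L_\xi P=0$ for all $\xi\in\g$. This contradicts (\ref{key}) when $\xi\in\g_{-\gamma}$ and $(e,\xi)\neq0$.

\medskip
{\it Step 2: a symmetry gives a linear conservation law.} Summation by parts shows that, up to a shift, the formal adjoint of $\Lambda$ is $W\mapsto\Box W+\cA^{\top}(pW)$, where $\cA^\top$ is built from the transposed matrix. So $Q$ satisfies (\ref{sym}) exactly when $W^i=d_iQ^i$ satisfies the adjoint equation. In that case Green's identity reads
\begin{equation}\label{green}
\sum_iW^i\Lambda(u)^i=(D_m-1)\rho(u)-(D_n-1)\sigma(u)\quad\text{for all }u .
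\end{equation}
Here $\rho,\sigma$ are linear in $u$, have bounded range, and have local coefficients. We call a pair of this form a \emph{linear law} if it is conserved on the solutions of (\ref{lin}). The law in (\ref{green}) is denoted by $J_Q$. The differential of a conservation law is also a linear law, with $u=d\log t$.

We now define the \emph{characteristic} of a linear law. Fix $(i,n,m)$. Let $v^+$ and $v^-$ solve $\Lambda(v^\pm)=\mathbf 1_{(i,n,m)}$, with supports in $\{n'>n,\ m'>m\}$ and $\{n'\leq n,\ m'\leq m\}$ respectively. Their values are polynomials in the $p^j$, and $v=v^+-v^-$ solves (\ref{lin}). Sum the 1-form $\rho(v)\,dn+\sigma(v)\,dm$ along a lattice path from $(n-K,m+K)$ to $(n+K,m-K)$. Since $v$ vanishes near both ends, the result does not depend on large $K$. It is the $(i,n,m)$ component of the characteristic.

The characteristic vanishes if the law is trivial, even if the trivializing family has only formal coefficients. For $J_Q$ it equals $W$. To see this, take the path along the upper and right sides of the square. There $v$ may be replaced by $v^+$, which contributes nothing on the other two sides. Now sum (\ref{green}) over the square with $u=v^+$.

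Let $W_e$ and $W'_f$ be the characteristics of $d\cK_e$ and $d\cK'_f$. They are rational, and they have the same degrees as $\cK_e$ and $\cK'_f$.

\medskip
{\it Step 3: an invariant form.} A 1-form on $G$ is a function on the tangent bundle which is linear along the fibres. The tangent bundle is a group with Lie algebra $\fL=\g\oplus\eps\g$, $\eps^2=0$. On 1-forms, $L_\xi$ is the Lie derivative and $L_{\eps\xi}$ is the contraction. Proposition 2(b) holds for this group, with the same proof. The stabilizers are now $\fa_n\oplus\eps\fa_n$ and $\fb_m\oplus\eps\fb_m$, and the coordinates are the cross variables and their differentials.

Apply Proposition 5 to the potential $\varphi$ of $J_Q$, taking $u=d\log t$. Since $\varphi$ is linear along the fibres, $\kappa(\xi)$ is linear and $\kappa(\eps\xi)$ is constant along the fibres for $\xi\in\g$. So the only component of $B$ which can be nonzero is $T(\xi,\eta)=B(\xi,\eps\eta)$. The cocycle identity becomes
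\begin{equation}\label{T}
T([\xi,\eta],\zeta)=T(\xi,[\eta,\zeta])+T(\eta,[\zeta,\xi]).
\end{equation}
Put $S(\xi,\eta)=T(\xi,\eta)+T(\eta,\xi)$. By (\ref{T}), $S([\xi,\eta],\zeta)$ is cyclically symmetric, so $S$ is an invariant symmetric form on $\g$.

On a subalgebra where $B$ is a coboundary, $T$ is skew. Hence $S$ vanishes on each $\fa_n$ and each $\fb_m$. Since $S$ is $\Ad G$-invariant, this holds for the graded subalgebras as well as for the transported ones. By Whitehead's lemma, $S$ also vanishes on each $\mathfrak{sl}_2=\langle e_i,h_i,f_i\rangle$.

\medskip
{\it Step 4: $S=0$ unless $A=A^{(1)}_1$.} Suppose that a homogeneous component $S_\alpha$, which pairs $\g_\gamma$ with $\g_{\alpha-\gamma}$, is nonzero. It is invariant, so $\alpha$ vanishes on $\h$. Its radical is a proper graded ideal, and is therefore central \cite[Proposition 1.7]{Kac}.

If $\alpha=0$, then $e_i$ lies in the radical, because $S(e_i,f_i)=0$. So $\alpha\neq0$. As $h_i$ is not in the radical, $\alpha$ is a root. Since it vanishes on $\h$, the matrix $A$ is affine and $\alpha=k\delta$.

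By the left-right symmetry we may assume that $k<0$. For every root $\gamma\neq\alpha$, the space $\g_\gamma$ pairs nontrivially with $\g_{\alpha-\gamma}$. But $S_\alpha$ vanishes on $\fr_-\subset\fa_n$. So there is no periodic root $\gamma$ with both $\gamma$ and $\alpha-\gamma$ negative. Taking $\gamma=-\delta$ gives $k=-1$.

The real roots are then preserved by $\gamma\mapsto-\delta-\gamma$, and hence by the shift by $\delta$. If a periodic real root existed, it could be shifted so that $\gamma<0<\gamma+\delta$, which has just been excluded. So $N=2$ by Proposition 3. The real roots of $A^{(2)}_2$ are not invariant under the shift by $\delta$. Therefore $A=A^{(1)}_1$.

In this case $\alpha=\pm\delta$. The form $S_\alpha$ is determined by $S_\alpha(e_1,\cdot)$, a linear form on a one-dimensional root space. So $S$ lies in a space of dimension at most two.

\medskip
{\it Step 5: conclusion.} Suppose that $S=0$. Then (\ref{T}) says that $T$ is a 2-cocycle of $\g$. It is a coboundary, and hence so is $B$. In (\ref{chi}) we may replace $F$ by its part which is linear along the fibres. Then $\chi_n$ vanishes on $\fa_n$, and the forms $\xi\mapsto\chi_n(\eps\xi)$ are compatible characters of the $\fa_n$. The same holds on the right.

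By Proposition 6 these characters are given by a pair $(e,f)$. By (\ref{Phi}) they are also the characters of $d\cK_e+d\cK'_f$. As in the proof of Theorem 1, the law $J_Q-d\cK_e-d\cK'_f$ is therefore trivial, with formal coefficients. Step 2 gives
\[
d_iQ^i=(W_e+W'_f)^i .
\]

From now on identify $Q$ with $(d_iQ^i)$, and let $\mathcal W$ be the span of all $W_e,W'_f$. For $A\neq A^{(1)}_1$ we have shown that all symmetries lie in $\mathcal W$. Comparing degrees, each homogeneous $Q_e$ or $Q'_f$ is then a multiple of $W_e$ or $W'_f$. The multiple is nonzero by Step 1. So the $Q_e,Q'_f$ span $\mathcal W$, and the map is surjective.

For $A=A^{(1)}_1$ the symmetries span at most two dimensions modulo $\mathcal W$. The basis symmetries $Q_e,Q'_f$ which are outside $\mathcal W$ have distinct degrees, so they are independent modulo $\mathcal W$. Let there be $j\leq2$ of them. The others are nonzero multiples of the corresponding $W_e,W'_f$, so they span a subspace of $\mathcal W$ of codimension at most $j$. The codimension of the image is thus at most $(2-j)+j=2$. \ep

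\subsection{Symmetries in the variables $r$}

A symmetry of (\ref{rsys}) is a flow $(\log r)_\tau=P$, where $P$ is a local family depending only on the variables $r$, such that
\begin{equation}\label{rlin}
(D_m-1)P=pQ,\qquad (D_n-1)Q=-\cA P .
\end{equation}
The first equation defines $Q$, and the two together imply (\ref{sym}).

\medskip
{\bf Theorem 3.} Let $A\neq A^{(1)}_1$ be as in Theorem 2. The symmetries of (\ref{rsys}) are exactly
\[
P=L_z\log r+R_{z'}\log r+P^\circ,\qquad z\in\bigoplus_{k\geq1}\fz_k,\quad z'\in\bigoplus_{k\geq1}\fz_{-k}.
\]
Here $P^\circ$ is a numerical solution of $\cA P^\circ=0$ depending on $n$ only. These point symmetries form an $N$-dimensional space. The flows $L_z$ and $R_{z'}$ are autonomous and commute with each other.

{\bf Proof.} The values of $r$, together with the values of $t$ at one site, determine $t$ nearby. The action $R(\h)$ fixes $r$ and rescales the values at that site arbitrarily. So a local function depends only on $r$ exactly when $R(\h)$ kills it.

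For imaginary $\gamma$ the right side of (\ref{key}) is independent of $n$, and its right-hand analogue is always independent of $n$. Hence $L_z\log r$ and $R_{z'}\log r$ are local. Both are killed by $R(\h)$, so they are symmetries of (\ref{rsys}). They are autonomous by Proposition 3. They commute because each of the two sums of the $\fz_k$ is abelian and $L$ commutes with $R$.

Conversely, let $P$ be a symmetry. By Theorem 2, $Q=Q_e+Q'_f$. Since $R(\h)$ kills both $Q$ and $Q_e$, the element $f$ has only imaginary components. Subtracting $R_f\log r$, we may assume that $f=0$.

Then $P^\circ=P-L_e\log r$ is independent of $m$. So $P^\circ_n$ is killed by $R(\fb_m)$ for every $m$, and it is a constant. Thus $L_e\log r$ is killed by $L(\fa_n)$ when $M$ is large. By (\ref{key}), $\gamma^\sharp$ is fixed by $c$ for each degree $\gamma$ occurring in $e$. So $\gamma^\sharp$ is central and $\gamma$ is imaginary.

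Finally, (\ref{rlin}) gives $\cA P^\circ=0$. This is an invertible first order recursion in $n$ for a vector in $\mathbb C^N$. \ep

\subsection{Examples}

{\bf Example 1.} Take the system $A^{(1)}_{N-1}$ of \cite{HK} with $N\geq3$. Here $c$ permutes the roots
\[
\Xi=\{\alpha_2,\ \dots,\ \alpha_{N-1},\ \alpha_1+\alpha_N\}
\]
cyclically, and $\dim\fz_k=1$ for all $k\neq0$. So (\ref{rsys}) has $N$ point symmetries, one higher symmetry for each $k\geq1$ in each direction, and no others.

In each direction, (\ref{sys}) has one conservation law for each $k\geq1$ and exactly $N-1$ further ones. The conserved densities listed in \cite{HK} have degrees in $\mathbb Z\delta$. A law of the additional kind is
\[
(D_m-1)\left(\sum_{j=1}^{N-1}\frac{r^{j+1}}{r^j}+\frac{r^1_{1,0}}{r^N}\right)
+(D_n-1)\sum_{j=2}^N\frac{r^j_{0,1}-r^j}{r^{j-1}}=0 .
\]
It is checked by substituting (\ref{rsys}) for all $r^j_{1,1}$, and the terms of its density have degrees in $-\Xi$. Its sum along the staircase is a Laurent polynomial in the staircase data with positive coefficients, and it involves the data far from both ends. So the law is nontrivial.

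\medskip
{\bf Example 2.} For $E^{(1)}_8$ the periodic real roots have type $A_1+A_2+A_4$ modulo $\delta$ \cite{DR}. In each direction there are ten exceptional conservation laws, and one law and one flow of (\ref{rsys}) for each $k\geq1$. The continuous Drinfeld--Sokolov hierarchy has eight flows for each period of the exponents.

\medskip
{\bf Example 3.} Let $k,l$ be positive integers with $kl\geq4$, and consider
\[
t^1_{0,0}t^1_{1,1}-t^1_{1,0}t^1_{0,1}=(t^2_{0,1})^k,\qquad
t^2_{0,0}t^2_{1,1}-t^2_{1,0}t^2_{0,1}=(t^1_{1,0})^l .
\]
For $kl=4$ this system has infinitely many conservation laws and higher symmetries. For $kl>4$ it has no nontrivial conservation laws and no higher symmetries.

\section*{Conclusions}

We have described all local conservation laws of (\ref{sys}) for every indecomposable generalized Cartan matrix of infinite type. For symmetrizable matrices other than $A^{(1)}_1$ we have also described all local symmetries. Both exist precisely in affine type. The discrete hierarchy is smaller than the continuous one: in the untwisted case it has one local flow for each multiple of $\delta$ in each direction, instead of $N-1$.

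Three cases are not settled here. The first is that of symmetries for non-symmetrizable matrices. The second is the exact codimension in Theorem 2 for $A^{(1)}_1$, where master symmetries of Volterra type are to be expected. The third is that of a factor $a\neq1$ when the row sums of $A$ do not vanish.

\end{document}
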